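\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Finitely presented residually finite solvable groups that do not embed in groups with decidable conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a torsion-free group that has no overgroup with decidable conjugacy problem, although it is finitely presented, residually finite, solvable of derived length $3$, and has word problem decidable in polynomial time. This strengthens Darbinyan's answer to a question of Collins, and the derived length is the smallest possible. We also determine which oracles can decide conjugacy in a countable overgroup.
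\end{abstract}

\section{Introduction}

The aim of this paper is to show that the following question of Collins has a negative answer even for finitely presented, residually finite solvable groups.
\begin{quote}
Question 1. If a torsion-free group has decidable word problem, must it have an overgroup with decidable conjugacy problem?
\end{quote}
The question is recorded as Problem 5.21 in \cite{kourovka}, together with the remark that Macintyre had found a counterexample with torsion.

For a group with a fixed generating set, the \emph{word problem} asks whether a given word represents the identity. The \emph{conjugacy problem} asks whether two given words represent conjugate elements, and the \emph{power problem} asks whether one of them is a power of the other. The word problem reduces to each of the other two. It can be strictly easier than the conjugacy problem \cite{miller}, and this also happens for residually finite groups; see \cite{bishop-schesler, darbinyan-rf} for recent examples. Question 1 is about whether the difficulty can always be removed by enlarging the group.

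Olshanskii and Sapir \cite{os} proved that it can be removed when the power problem is decidable. Question 1 itself was answered in the negative by Darbinyan \cite{darbinyan}, who gave two counterexamples. The first is a finitely generated solvable group of derived length $4$, built from wreath products. The second is finitely presented, and comes from the first by a Higman embedding, which does not retain solvability. He later found groups of derived length $3$ with a similar obstruction for computable orders in place of conjugacy \cite{darbinyan-orders}. We know of no earlier counterexample to Question 1 that has derived length $3$, or is both solvable and finitely presented, or has been shown to be residually finite. General embedding theorems are of limited help here: a finitely generated residually finite group with decidable word problem need not lie in a finitely presented residually finite group \cite{rauzy}.

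Our main result obtains all of these properties in one group.

\begin{theorem}\label{thm-main}
There is a finitely presented torsion-free group $\cG$ that has no embedding into a group with decidable conjugacy problem, and such that
\begin{enumerate}
\item[(a)] $\cG$ is solvable of derived length $3$;
\item[(b)] $\cG$ is residually finite;
\item[(c)] the word problem of $\cG$ is decidable in polynomial time.
\end{enumerate}
\end{theorem}

The derived length cannot be lowered, since Noskov \cite{noskov} proved that every finitely generated metabelian group has decidable conjugacy problem.

We can also say exactly how hard the conjugacy problem of an overgroup has to be. Let $\cN$ (respectively, $\cM$) be the set of $n\in\N=\{0,1,\ldots\}$ such that the $n$-th Turing machine halts on input $n$ with output $0$ (respectively, $1$). These sets are disjoint and recursively enumerable. A Turing degree is called a \emph{PA degree} if it computes a set that contains $\cN$ and is disjoint from $\cM$. We use three classical facts \cite{js1, js2}, \cite[Chapter 2]{dh}: the degree $\mathbf 0$ is not PA; a PA degree computes a member of every non-empty $\Pi^0_1$ class of subsets of $\N$; and $\mathbf 0'$ is the only recursively enumerable PA degree.

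\begin{theorem}\label{thm-degrees}
For the group $\cG$ constructed below and a Turing degree $\mathbf d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cG$ embeds in a countable group with $\mathbf d$-decidable conjugacy problem.
\item[(ii)] $\mathbf d$ is a PA degree.
\item[(iii)] Every finitely generated group with decidable word problem embeds in a countable group with $\mathbf d$-decidable conjugacy problem.
\end{enumerate}
Moreover, the conjugacy problem of every finitely generated, recursively presented overgroup of $\cG$ has degree $\mathbf 0'$.
\end{theorem}

Thus $\cG$ is as hard to embed as any finitely generated group with decidable word problem. PA degrees play a related role for existentially closed groups in the work of Scott \cite{scott}.

The proof rests on two earlier ideas. The obstruction to embedding, Lemma \ref{lem-test}, is the argument of \cite{darbinyan}. The way we simulate a counter machine in a finitely presented solvable group is adapted from Kharlampovich \cite{kharlampovich} and from Kharlampovich, Myasnikov and Sapir \cite{kms}, and it relies on Baumslag's metabelian groups \cite{baumslag}. The groups of \cite{kms} have torsion, and their residual finiteness comes from machines that always halt. Our machine must have undecidable halting problem, so a different mechanism is needed. We attach to each run a $2$-adic number $\xi$, whose digits the machine prints as it goes. The group contains elements that behave like $1$, $\xi$ and $\xi^2$. When the run halts, $\xi$ is a large integer, and we get the power relations needed for the obstruction. When it does not, $1,\xi,\xi^2$ are linearly independent over $\Z$, and reduction modulo powers of $2$ gives enough finite quotients.

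\section{Countable overgroups and finitely presented extensions}

We say that a countable group has \emph{$\mathbf d$-decidable conjugacy problem} if, for some enumerated generating set $\{y_0,y_1,\ldots\}$, the set of pairs of words that represent conjugate elements is computable in $\mathbf d$. For $\mathbf d=\mathbf 0$ we simply say decidable. Finite generating sets are allowed.

The first lemma isolates the argument of \cite[Section 3]{darbinyan}.

\begin{lemma}\label{lem-test}
Let $G$ be a finitely generated group, and let $a_n,a_n',b_n,b_n'\in G$ be given by words computable from $n$. Suppose that for each $n\in\cN\cup\cM$ the elements $a_n$ and $b_n$ are conjugate in $G$, and that there is an integer $\kappa=\kappa(n)$ such that
\[
a_n'=a_n^{\kappa},\qquad b_n'=b_n^{\kappa}\ \text{ if } n\in\cN,\qquad b_n'\neq b_n^{\kappa}\ \text{ if } n\in\cM .
\]
If $G$ embeds in a countable group $H$ with $\mathbf d$-decidable conjugacy problem, then $\mathbf d$ is a PA degree.
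\end{lemma}

\begin{proof}
As $G$ is finitely generated, its words can be rewritten effectively in the generators of $H$. The word problem of $H$ is also $\mathbf d$-decidable. Given $n$, ask whether $a_n$ and $b_n$ are conjugate in $H$, and reject $n$ if they are not. If they are, search for $h\in H$ with $ha_nh^{-1}=b_n$, and accept $n$ exactly when $ha_n'h^{-1}=b_n'$. For $n\in\cN\cup\cM$ we have $ha_n'h^{-1}=b_n^{\kappa}$, whichever $h$ was found. So the accepted set contains $\cN$ and is disjoint from $\cM$.
\end{proof}

\begin{lemma}\label{lem-pa}
If $\mathbf d$ is a PA degree, then every finitely generated group $G=\langle X\rangle$ with decidable word problem embeds in a countable group with $\mathbf d$-decidable conjugacy problem.
\end{lemma}

\begin{proof}
Let $\Phi$ be the free group on $X\sqcup\{y_0,y_1,\ldots\}$. Fix a computable injection $j:\Phi\times\Phi\to\N$ such that $a$ and $b$ involve no letter $y_i$ with $i\geq j(a,b)$. Consider the subsets $N\subseteq\Phi$ such that
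\begin{itemize}
\item $N$ is a normal subgroup;
\item a word in $X^{\pm1}$ lies in $N$ if and only if it is trivial in $G$;
\item for all $a,b,h\in\Phi$, if $hah^{-1}b^{-1}\in N$, then $y_{j(a,b)}\,a\,y_{j(a,b)}^{-1}b^{-1}\in N$.
\end{itemize}
This is a computable list of conditions, each about the membership of finitely many elements, so it defines a $\Pi^0_1$ class.

To see that the class is non-empty, extend the identity map of $X$ to a homomorphism $\Phi\to G$ by induction on $i$. If $i=j(a,b)$ and the images of $a$ and $b$, which are already defined, are conjugate in $G$, send $y_i$ to a conjugator. Otherwise send $y_i$ to $1$. The kernel belongs to the class.

Hence the class has a member $N$ computable in $\mathbf d$. The group $\Phi/N$ contains $G$, and $a,b$ are conjugate in it if and only if $y_{j(a,b)}\,a\,y_{j(a,b)}^{-1}b^{-1}\in N$.
\end{proof}

We now turn to finite presentations. Fix $k\geq1$. For $S\subseteq\{1,\ldots,k\}$ put
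\[
R_S=\Z[x_i,\;x_i^{-1},\;(1+x_i)^{-1}\mid i\in S].
\]
Let $T_S$ be the free abelian group of units generated by $x_i$ and $1+x_i$, $i\in S$. It spans $R_S$ additively. Put
\[
B_S=\left\{\begin{pmatrix} g&0\\ r&1\end{pmatrix}\ \middle|\ g\in T_S,\ r\in R_S\right\}\cong R_S\rtimes T_S .
\]
This is a torsion-free metabelian group, generated by its diagonal subgroup $T_S$ and by $u=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. When $S=\{1,\ldots,k\}$ we write simply $R$, $T$ and $B$.

The next lemma goes back to Baumslag \cite{baumslag}. We derive it from the following theorem of Bieri and Strebel \cite{bs}. Let $Q$ be a finitely generated abelian group and $V$ a finitely generated $\Z Q$-module. Suppose that for every non-zero homomorphism $\chi:Q\to\mathbb R$, the module $V$ is finitely generated over the monoid ring of $\{\chi\geq0\}$ or over that of $\{\chi\leq0\}$. Then $V\rtimes Q$ is finitely presented.

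\begin{lemma}\label{lem-baumslag}
If $V$ is a finitely generated $R_S$-module, then $V\rtimes T_S$ is finitely presented. In particular, $B_S$ is finitely presented.
\end{lemma}

\begin{proof}
Let $\chi:T_S\to\mathbb R$ be non-zero. For some $i\in S$, the values of $\chi$ at the three elements $1$, $x_i$, $1+x_i$ of $T_S$ are not all equal. After replacing $\chi$ by $-\chi$ if necessary, the least of these values is attained only once. Dividing the linear relation among the three elements by the one with the least value, we get $1=\pm g\pm g'$ in $R_S$, where $g,g'\in T_S$ and $\chi(g),\chi(g')>0$. Any $h\in T_S$ equals $h(\pm g\pm g')^m$, and for large $m$ this is an integer combination of elements with $\chi\geq0$. So the criterion applies.
\end{proof}

Suppose that a group $L$ acts $R$-linearly on an $R$-module $V$, and let $W\leq V$ be a $\Z L$-submodule. We do \emph{not} require $W$ to be an $R$-submodule. Let $L$ act diagonally on $V\oplus V/W$, and let $B$ act by
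\[
\begin{pmatrix} g&0\\ r&1\end{pmatrix}(w,\;z+W)=(gw,\;z+rw+W).
\]
The two actions commute, so we can form
\[
E(W)=(V\oplus V/W)\rtimes(L\times B).
\]
The next proposition abstracts a mechanism present in Abels' group \cite{abels} and in the groups of \cite{kharlampovich, kms}.

\begin{proposition}\label{prop-fp}
Suppose that $L$ is finitely presented, that $V$ is finitely generated both over $R$ and over $\Z L$, and that $W$ is finitely generated over $\Z L$. Then $E(W)$ is finitely presented.
\end{proposition}

\begin{proof}
The group $E(W)$ is the quotient of $E(0)$ by $0\oplus W$, which is the normal closure of a finite set. So we may assume that $W=0$.

The group $V\rtimes(L\times T)$ is an extension of $V\rtimes T$ by $L$, so it is finitely presented by Lemma \ref{lem-baumslag}. So is $L\times B$, and hence so is the amalgamated product
\[
\big(V\rtimes(L\times T)\big)*_{L\times T}(L\times B).
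\]
In this group we write $V$ multiplicatively and put $z(w)=uwu^{-1}w^{-1}$ for $w\in V$. Choose $w_1,\ldots,w_m$ that generate $V$ both over $R$ and over $\Z L$. Let $\Gamma$ be the quotient of the amalgam by the finitely many relations saying that each $z(w_j)$ commutes with $w_1,\ldots,w_m$, with $u$, and with the generators of $T$.

There is an epimorphism $\pi:\Gamma\to E(0)$ that is the identity on $L\times B$ and sends $w\in V$ to $(w,0)$. It sends $z(w)$ to $(0,w)$. In particular $V$ and $L\times B$ embed in $\Gamma$. We show that $\pi$ is injective.

Let $C$ be the centralizer of $\langle V,B\rangle$ in $\Gamma$. The element $z(w_j)$ commutes with $B=\langle T,u\rangle$. It also commutes with the $T$-conjugates of $w_1,\ldots,w_m$, and these generate $V$. Hence $z(w_j)\in C$. Since $L$ normalizes $V$ and centralizes $B$, it normalizes $C$, and
\[
z(lw_jl^{-1})=l\,z(w_j)\,l^{-1}\in C\qquad(l\in L).
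\]
The identity $z(ww')=z(w)\cdot w\,z(w')\,w^{-1}$ shows that $\{w\in V\mid z(w)\in C\}$ is a subgroup on which $z$ is a homomorphism. This subgroup contains the generators $lw_jl^{-1}$ of $V$, so it equals $V$.

Thus $Z=z(V)$ is a subgroup of $C$ normalized by $L$. The subgroup $ZV$ is normalized by $L$, by $T$, and by $u$, because $u^{\pm1}wu^{\mp1}=z(w)^{\pm1}w$. Therefore every element of $\Gamma$ has the form $z(w')\,w\,h$ with $w,w'\in V$ and $h\in L\times B$. Its image under $\pi$ is $((w,w'),h)$, which is trivial only when $w$, $w'$ and $h$ are all trivial.
\end{proof}

To use the variables as counters we need a polynomial subring of $R$. Put
\[
t_i=x_i+x_i^{-1}(1+x_i)^{-1},\qquad P=\Z[t_1,\ldots,t_k].
\]
In the ring $\Z[t][x]/\big(x(1+x)(t-x)-1\big)$, both $x$ and $1+x$ are units, and $t=x+x^{-1}(1+x)^{-1}$. So this ring is isomorphic to $R_{\{i\}}$. The defining polynomial is cubic in $x$ with leading coefficient $-1$, hence $R_{\{i\}}$ is a free $\Z[t_i]$-module with basis $1,x_i,x_i^2$. Taking tensor products, we see that $P$ is a polynomial ring and that $R$ is a free $P$-module with basis
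\[
\Omega=\{x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}\mid \epsilon_i\in\{0,1,2\}\}.
\]

\section{The construction}

We first describe a counter machine $\Pi$. From it we obtain abelian groups $A_S$, and we then assemble these into a module $V/W$. The group $\cG$ will be $E(W)$.

Let $e_1,\ldots,e_k$ be the standard basis of $\Z^k$. A \emph{machine} with $k$ counters has finitely many states, two of which, $q_+$ and $q_-$, are \emph{terminal}. Every other state $q$ tests a counter $i=i(q)$ and has a \emph{positive branch} and a \emph{zero branch}. Each branch consists of a vector $d\in\N^k$, a next state $q'$, and a \emph{digit} $\delta\in\{0,1\}$. A \emph{configuration} is a pair $\gamma=(q,c)$ with $c\in\N^k$. If $q$ is not terminal, the machine makes the step
\begin{align*}
(q,c)&\to(q',\,c-e_i+d)&&\text{along the positive branch, if } c_i>0,\\
(q,c)&\to(q',\,c+d)&&\text{along the zero branch, if } c_i=0.
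\end{align*}
Ordinary Minsky machines, which change one counter by at most $1$ in a step, are a special case. They can carry out any algorithm \cite{minsky}.

Fix an ordinary Minsky machine $\Pi_0$ with counters numbered $6,\ldots,k$, initial state $q_0$, and a distinguished non-terminal state $q_*$, that behaves as follows. On input $n$, that is, with $n$ in counter $6$ and the other counters empty, it performs stages $j=1,2,\ldots$. At stage $j$ it checks whether $n$ is among the first $j$ elements in fixed enumerations of $\cN$ and $\cM$. If so, it enters $q_+$ or $q_-$, respectively. If not, it raises a spare counter from $0$ to $j!$, empties it, and passes once through $q_*$. Thus for $n\notin\cN\cup\cM$ it is in state $q_*$ at times $m_1<m_2<\cdots$, where $m_j\geq j!$.

The machine $\Pi$ restarts $\Pi_0$ over and over with a growing time limit. It has counters $1,\ldots,k$. Its states are those of $\Pi_0$, a copy $\hat q$ of each non-terminal state $q$ of $\Pi_0$, and states $p_i$ for $1\leq i\leq k$, $i\neq5$. A non-terminal state of $\Pi_0$ keeps its instruction, except that a non-terminal next state $q'$ is replaced by $\hat q'$. The other instructions are listed below, with each branch shown as $(d,q')$.
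\[
\begin{array}{c|c|c|c}
\text{state}&\text{counter}&\text{positive branch}&\text{zero branch}\\ \hline
p_1&1&(e_2+e_6,\ p_1)&(0,\ p_3)\\
p_3&3&(e_4+e_5,\ p_3)&(0,\ \hat q_0)\\
\hat q&5&(0,\ q)&(0,\ p_2)\\
p_2&2&(e_1,\ p_2)&(0,\ p_4)\\
p_4&4&(e_3,\ p_4)&(0,\ p_6)\\
p_i\ \ (6\leq i<k)&i&(0,\ p_i)&(0,\ p_{i+1})\\
p_k&k&(0,\ p_k)&(e_3,\ p_1)
\end{array}
\]
The zero branch of $\hat q_*$ has digit $1$. All other branches have digit $0$.

The \emph{level} of $\gamma=(q,c)$ is $c_1+c_2$, and its \emph{size} is $|\gamma|=1+\sum_i c_i$. Put
\[
\gamma_{n,m}=(p_1,\ ne_1+me_3).
\]

\begin{lemma}\label{lem-machine}
The steps of $\Pi$ preserve the level, and the following hold.
\begin{enumerate}
\item[(1)] Within $O(|\gamma|)$ steps, the run from any $\gamma$ halts or reaches some $\gamma_{n,m}$ with $m=O(|\gamma|)$.
\item[(2)] Within $O(n+m+1)$ steps, the run from $\gamma_{n,m}$ halts or reaches $\gamma_{n,m+1}$. In the second case it has used a zero branch on every counter.
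\item[(3)] The run from $\gamma_{n,0}$ halts in $q_+$ if $n\in\cN$, halts in $q_-$ if $n\in\cM$, and is infinite otherwise.
\item[(4)] Number the steps of an infinite run by $0,1,2,\ldots$. Infinitely many of them have digit $1$, and their numbers $\tau_1<\tau_2<\cdots$ satisfy $\tau_{j+1}\geq3\tau_j$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $p_1$ and $p_2$ change counters $1$ and $2$, and they preserve their sum.

The program is a cycle of finitely many loops: one for each $p_i$, and one formed by the non-terminal states of $\Pi_0$ and their copies. Each loop decreases its controlling counter at least once in every two steps and never increases it. Each step increases the size by a bounded amount. So one pass through the cycle, or through any part of it, takes $O(|\gamma|)$ steps when started at $\gamma$. A full pass from $(p_1,c)$ that does not halt uses a zero branch on every counter, and by the table it ends at $\gamma_{n,m}$ with $n=c_1+c_2$ and $m=c_3+c_4+1$. This proves (1) and (2).

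The pass from $\gamma_{n,m}$ loads $n$ into counter $6$ and $m$ into counter $5$, and then simulates up to $m$ steps of $\Pi_0$ on input $n$. It halts, in the same state as $\Pi_0$, exactly when $\Pi_0$ halts within $m$ steps. This proves (3).

An infinite run of level $n$ visits $\gamma_{n,m}$ for all large $m$, so $n\notin\cN\cup\cM$. The pass from $\gamma_{n,m}$ has one step with digit $1$ if $m$ is one of the $m_j$, and has none otherwise. That step comes after at least $m_j\geq j!$ steps of the pass. Hence there is a constant $j_0$ such that $\tau_j\geq(j-j_0)!$ for all large $j$. This growth is faster than exponential, which gives (4).
\end{proof}

Let $F$ be the free $P$-module whose basis consists of an element $v$ and two elements $f_q,g_q$ for each state $q$ of $\Pi$. For $\gamma=(q,c)$ write $t^c=t_1^{c_1}\cdots t_k^{c_k}$ and
\[
v(c)=t^cv,\qquad f(\gamma)=t^cf_q,\qquad g(\gamma)=t^cg_q .
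\]
These elements form a $\Z$-basis of $F$.

Put $K=\{0,1,\ldots,k\}$. The extra index $0$ is not a counter; it will supply the conjugating elements. For $S\subseteq K$, call a configuration $(q,c)$ \emph{$S$-blocked} if $q$ is not terminal, $i(q)\in S$ and $c_{i(q)}=0$. The \emph{$S$-run} from $\gamma$ is the run from $\gamma$, stopped at the first $S$-blocked configuration if there is one. Let $N_S\leq F$ be the subgroup generated by the following elements, where $c$ ranges over $\N^k$:
\begin{enumerate}
\item[(R1)] $v(c+e_1)-v(c+e_2)$, and $v(c+e_i)-v(c)$ for $3\leq i\leq k$;
\item[(R2)] $f(q_\pm,c)-v(c)$, \quad $g(q_+,c)-v(c)$, \quad $g(q_-,c)-2v(c)$;
\item[(R3)] for each step $\gamma=(q,c)\to\gamma'$ with digit $\delta$ such that $\gamma$ is not $S$-blocked,
\[
f(\gamma)-2f(\gamma')-\delta v(c),\qquad g(\gamma)-4g(\gamma')-4\delta f(\gamma')-\delta v(c).
\]
\end{enumerate}
Define
\[
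A_S=F/N_S,\qquad A=A_\emptyset=A_{\{0\}}.
\]
The effect of (R1) is to identify all $v(c)$ with $c_1+c_2=n$. We denote their common image by $v_n$.

Suppose that the $S$-run from a configuration $\gamma$ of level $n$ reaches $\gamma'$ after $j$ steps with digits $\delta_0,\ldots,\delta_{j-1}$. Put $\eta=\sum_{h<j}2^h\delta_h$. Using $\delta^2=\delta$, induction on $j$ gives in $A_S$
\begin{equation}\label{eq-run}
f(\gamma)=\eta v_n+2^jf(\gamma'),\qquad
g(\gamma)=\eta^2v_n+2^{j+1}\eta f(\gamma')+4^jg(\gamma').
\end{equation}
If $\gamma'$ is terminal, then (R2) turns this into
\begin{equation}\label{eq-halt}
\begin{gathered}
f(\gamma)=\kappa v_n,\qquad g(\gamma)=\kappa' v_n,\\
\kappa=\eta+2^j,\qquad
\kappa'=\begin{cases}\kappa^2&\text{if the run halts in } q_+,\\ \kappa^2+4^j&\text{if the run halts in } q_-.\end{cases}
\end{gathered}
\end{equation}

Below, $\Z_2$ denotes the ring of $2$-adic integers.

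\begin{lemma}\label{lem-structure}
\begin{enumerate}
\item[(1)] If $S\not\subseteq\{0\}$, then the $S$-run from any $\gamma$ has length $O(|\gamma|)$. The group $A_S$ is free abelian, with basis consisting of the $v_n$ and of the $f(\gamma),g(\gamma)$ for $S$-blocked $\gamma$.
\item[(2)] $A=\bigoplus_n A^{(n)}$, where $A^{(n)}$ is generated by $v_n$ and the $f(\gamma),g(\gamma)$ with $\gamma$ of level $n$. There is an injective homomorphism $A^{(n)}\to\Z_2$ that sends $v_n$ to $1$.
\item[(3)] If $\gamma$ has level $n$ and its run is infinite, then $v_n,f(\gamma),g(\gamma)$ are linearly independent in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound on the length follows from Lemma \ref{lem-machine}(1) and (2). For each $\gamma$ that is not $S$-blocked, (R2) and (R3) contain exactly one relation for $f(\gamma)$ and one for $g(\gamma)$. These express the two generators through $v_n$ and generators whose $S$-run is shorter. Eliminating them leaves the stated basis.

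(2) and (3). Every relation involves a single level, which gives the direct sum. Define $\varphi:A^{(n)}\to\Z_2$ by $\varphi(v_n)=1$ and by the following rule. If the run from $\gamma$ halts, send $f(\gamma)$ and $g(\gamma)$ to the integers $\kappa$ and $\kappa'$ of \eqref{eq-halt}. If it is infinite, with digits $\delta_0,\delta_1,\ldots$, send them to $\xi$ and $\xi^2$, where
\[
\xi=\sum_{h\geq0}2^h\delta_h .
\]
The relations (R2) hold by definition. For a step $\gamma\to\gamma'$ with digit $\delta$ we have $\kappa(\gamma)=\delta+2\kappa(\gamma')$ or $\xi(\gamma)=\delta+2\xi(\gamma')$. This is the first relation of (R3), and squaring it gives the second; the extra term $4^j$ in \eqref{eq-halt} is multiplied by $4$ at each step, as required. So $\varphi$ is well defined.

We claim that $\xi$ is not a root of any non-zero $p\in\Z[x]$ of degree at most $2$. Write $\xi=\sum_j2^{\tau_j}$ as in Lemma \ref{lem-machine}(4), and put $\xi_j=\sum_{h\leq j}2^{\tau_h}$. If $p(\xi)=0$, then the integer $p(\xi_j)$ is divisible by $2^{\tau_{j+1}}$, while $|p(\xi_j)|=O(4^{\tau_j})$. So $p(\xi_j)=0$ whenever $j$ is large and $\tau_{j+1}\geq3\tau_j$. This gives infinitely many roots of $p$, which is impossible. The claim proves (3).

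Finally, by Lemma \ref{lem-machine} and by \eqref{eq-run} and \eqref{eq-halt}, any given element of $A^{(n)}$ is either a multiple of $v_n$, or a combination of $v_n,f(\gamma),g(\gamma)$ for a single $\gamma=\gamma_{n,m}$ whose run is infinite. By the claim, its image under $\varphi$ is zero only if all its coefficients are zero.
\end{proof}

For $\ell\geq1$ consider the ideal
\[
I_\ell=\big(2^\ell,\ t_1^\ell(t_1-1),\ \ldots,\ t_k^\ell(t_k-1)\big)\subseteq P .
\]
It has finite index. Also $\bigcap_\ell I_\ell=0$, because $I_\ell\subseteq(2^\ell,t_1^\ell,\ldots,t_k^\ell)$.

\begin{lemma}\label{lem-separation}
For every $S\subseteq K$, the group $A_S$ is torsion-free, and
\[
\bigcap_\ell\,(N_S+I_\ell F)=N_S .
\]
\end{lemma}

\begin{proof}
Torsion-freeness follows from Lemma \ref{lem-structure}. Let $w\in F\setminus N_S$. The same lemma gives a homomorphism $\varphi:F\to\Z_2$ with $\varphi(N_S)=0$ and $\varphi(w)\neq0$ that vanishes on all but finitely many $v_n$, and on $f(\gamma)$ and $g(\gamma)$ for all but finitely many $S$-blocked $\gamma$. Indeed, in case (1) take a coordinate function. In case (2) there are no blocked configurations, and we project to one summand $A^{(n)}$.

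Choose $m$ with $\varphi(w)\notin2^m\Z_2$. Then choose $\ell>m$ so large that $\varphi(v_n)=0$ for $n\geq\ell$, and that $\varphi$ vanishes on $f(\gamma)$ and $g(\gamma)$ whenever $\gamma$ is $S$-blocked and has a counter of value at least $\ell-m$. It suffices to show that $\varphi(I_\ell F)\subseteq2^m\Z_2$.

Let $c_i\geq\ell$, and put $\gamma=(q,c)$ and $\tilde\gamma=(q,c+e_i)$. The group $t_i^\ell(t_i-1)F$ is spanned by the differences
\[
v(c+e_i)-v(c),\qquad f(\tilde\gamma)-f(\gamma),\qquad g(\tilde\gamma)-g(\gamma)
\]
of this kind. The first is killed by $\varphi$: for $i\geq3$ the two levels are equal, and for $i\leq2$ both are at least $\ell$.

Follow the $S$-runs from $\gamma$ and $\tilde\gamma$ for $m$ steps, or until they end. Counter $i$ stays at least $\ell-m>0$ in both. So the two runs take the same branches, and if one ends, the other ends at the same moment in the same state. Apply \eqref{eq-halt} if they halt, and \eqref{eq-run} otherwise. The coefficients are the same for both runs, so the $v$-terms have equal values under $\varphi$. The remaining terms are killed by $\varphi$ if the runs become blocked, and are divisible by $2^m$ if the runs last $m$ steps. Hence $\varphi$ maps the other two differences into $2^m\Z_2$.
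\end{proof}

In the next lemma an element of $F$ is given as a list of terms, with exponents in unary and coefficients in binary.

\begin{lemma}\label{lem-ptime}
For every $S\subseteq K$, membership in $N_S$ is decidable in polynomial time.
\end{lemma}

\begin{proof}
If $S\not\subseteq\{0\}$, follow the $S$-run of each configuration in the input to its end. Formulas \eqref{eq-run} and \eqref{eq-halt} then express the input in the basis of Lemma \ref{lem-structure}(1). The runs have linear length, so this takes polynomial time.

Now let $S\subseteq\{0\}$. We treat each level $n$ separately. By Lemma \ref{lem-machine}(1) and (2), there is an $m$, linear in the input length, such that each configuration of level $n$ in the input halts or reaches $\gamma=\gamma_{n,m}$ within quadratically many steps. So in polynomial time we can rewrite the component of level $n$ as
\[
w=\alpha v_n+\beta f(\gamma)+\lambda g(\gamma),\qquad\alpha,\beta,\lambda\in\Z .
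\]
If $\beta=\lambda=0$, then $w=0$ in $A$ exactly when $\alpha=0$. Otherwise take the least $j$ with $2^j>|\alpha|+|\beta|$, and run $\Pi$ from $\gamma$ for $j$ steps. If it halts, \eqref{eq-halt} writes $w$ as an explicit multiple of $v_n$, and we are done because $v_n$ has infinite order.

If it has not halted, we claim that $w\neq0$. When the run is infinite, this is Lemma \ref{lem-structure}(3). When it halts later, we have $w=(\alpha+\beta\kappa+\lambda\kappa')v_n$ with $\kappa>|\alpha|+|\beta|$ and $\kappa'\geq\kappa^2$. If $\lambda\neq0$, then $|\lambda\kappa'|>|\alpha|+|\beta|\kappa$. If $\lambda=0$, then $|\beta\kappa|>|\alpha|$. In both cases $w\neq0$.
\end{proof}

We can now define the group. Put $B_0=B_\emptyset\cong\Z$ and $B_i=B_{\{i\}}$ for $1\leq i\leq k$, and let
\[
L=B_0\times B_1\times\cdots\times B_k .
\]
This group is torsion-free and metabelian, and it is finitely presented by Lemma \ref{lem-baumslag}. For each $S\subseteq K$ take a copy $V_S$ of the free $R$-module $R\otimes_PF=\bigoplus_{\omega\in\Omega}\omega F$, and put
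\[
V=\bigoplus_{S\subseteq K}V_S,\qquad W_S=\bigoplus_{\omega\in\Omega}\omega N_S\leq V_S,\qquad W=\bigoplus_{S\subseteq K}W_S .
\]
Thus $V/W$ is a finite direct sum of copies of the groups $A_S$. For $i\in K$, let $B_i$ act on each pair $V_{S\cup\{i\}}\oplus V_S$ with $i\notin S$ by
\begin{equation}\label{eq-action}
\begin{pmatrix} g&0\\ r&1\end{pmatrix}(w,z)=(gw,\;z+rw).
\end{equation}
Equivalently, $V$ is the tensor product over $R$ of $R\otimes_PF$ and $k+1$ copies of $R^2$, and $B_i$ acts on the $i$-th copy. So these actions commute, and they define an $R$-linear action of $L$ on $V$.

\begin{lemma}\label{lem-module}
The subgroup $W$ is $L$-invariant, and both $V$ and $W$ are finitely generated $\Z L$-modules.
\end{lemma}

\begin{proof}
The generators (R1)--(R3) have the form $t^c\rho$, with $\rho$ in a finite set. If $\rho$ comes from a zero branch on counter $i$, then $c$ ranges over the vectors with $c_i=0$, and these generators occur exactly when $i\notin S$. In this case put $S_\rho=K\setminus\{i\}$. For every other $\rho$, the vector $c$ is arbitrary and the generators occur for all $S$; put $S_\rho=K$. (For a positive branch on counter $i$, one factor $t_i$ is included in $\rho$.) Writing $P_\rho=\Z[t_j\mid j\in S_\rho\setminus\{0\}]$, we get
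\begin{equation}\label{eq-sum}
N_S=\sum_{\rho\,:\,S\subseteq S_\rho}P_\rho\,\rho .
\end{equation}
It follows that $N_{S\cup\{i\}}\subseteq N_S$, and that $t_iN_S\subseteq N_S$ for $i\in S\setminus\{0\}$. Since $R_{\{i\}}\omega\subseteq\sum_{\omega'\in\Omega}\Z[t_i]\omega'$, the subgroup $W_S$ is an $R_{\{i\}}$-module for every $i\in S\setminus\{0\}$. By \eqref{eq-action}, $W$ is therefore $L$-invariant.

Let $w\in V_S$. For $i\in S$, the diagonal subgroup of $B_i$ acts on $V_S$ by scalars. So $\Z L\,w$ contains $R_{S\setminus\{0\}}w$. Also, for $i\in S$ and the matrix $u\in B_i$, the operator $u-1$ maps $V_S$ identically onto $V_{S\setminus\{i\}}$. So $\Z L\,w$ contains the copy of $R_{S\setminus\{0\}}w$ in every $V_{S'}$ with $S'\subseteq S$. Hence an $R$-basis of $V_K$ generates $V$. By \eqref{eq-sum}, the finitely many elements $\omega\rho\in V_{S_\rho}$ generate $W$.
\end{proof}

Define
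\[
\cG=E(W)=(V\oplus V/W)\rtimes(L\times B).
\]

\begin{lemma}\label{lem-properties}
The group $\cG$ is finitely presented, torsion-free, residually finite, and solvable of derived length at most $3$. Its word problem is decidable in polynomial time.
\end{lemma}

\begin{proof}
Finite presentability follows from Proposition \ref{prop-fp} and Lemma \ref{lem-module}. The abelian group $V\oplus V/W$ is torsion-free by Lemma \ref{lem-separation}, and $L\times B$ is torsion-free and metabelian. So $\cG$ is torsion-free and has derived length at most $3$.

The subgroup $D_\ell=I_\ell V\oplus(W+I_\ell V)/W$ is invariant under $L\times B$ and has finite index in $V\oplus V/W$. An element of $L\times B$ is a tuple of $k+2$ matrices. Let $C_\ell$ consist of the tuples in which every matrix is congruent to the identity modulo $I_\ell R$. This is a normal subgroup of finite index, and it acts trivially on $(V\oplus V/W)/D_\ell$. Hence $D_\ell\rtimes C_\ell$ is a normal subgroup of finite index in $\cG$. As $R$ and $V$ are free $P$-modules and $\bigcap_\ell I_\ell=0$, we have $\bigcap_\ell C_\ell=1$ and $\bigcap_\ell I_\ell V=0$. Lemma \ref{lem-separation} gives $\bigcap_\ell(W+I_\ell V)=W$. So $\cG$ is residually finite.

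For the word problem, use the images of a finite generating set of $E(0)$. The affine action on $V\oplus V$, together with the $k+2$ matrices, represents $E(0)$ faithfully by matrices over $R$. The basis $\Omega$ turns these into matrices over $P$. The entries of a product of $\ell$ generators are polynomials in $k$ variables, of degree $O(\ell)$, whose coefficients have $O(\ell)$ binary digits. Since $k$ is fixed, we can compute the value $((w,z),h)\in E(0)$ of a word in polynomial time. The word is trivial in $\cG$ if and only if $w=0$, $h=1$ and $z\in W$. The last condition consists of a fixed number of membership tests in the groups $N_S$, to which Lemma \ref{lem-ptime} applies.
\end{proof}

\begin{lemma}\label{lem-final}
If $\cG$ embeds in a countable group with $\mathbf d$-decidable conjugacy problem, then $\mathbf d$ is a PA degree.
\end{lemma}

\begin{proof}
The summands with $\omega=1$ in $V_{\{0\}}/W_{\{0\}}$ and in $V_\emptyset/W_\emptyset$ form a subgroup $A\oplus A$ of $V/W\leq\cG$. By \eqref{eq-action}, the generator $\sigma=u$ of $B_0$ acts on it by
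\[
\sigma(w,z)\sigma^{-1}=(w,\;z+w).
\]
Put $f_n=f(\gamma_{n,0})$ and $g_n=g(\gamma_{n,0})$, and consider the following elements of $A\oplus A$:
\[
a_n=(v_n,0),\qquad a_n'=(f_n,0),\qquad b_n=(v_n,f_n),\qquad b_n'=(f_n,g_n).
\]
Each has an explicit preimage in $E(0)$. Words for them can therefore be computed from $n$, by evaluating words in $E(0)$ until the preimage appears.

Let $n\in\cN\cup\cM$. By Lemma \ref{lem-machine}(3) and \eqref{eq-halt}, we have $f_n=\kappa v_n$ and $g_n=\kappa'v_n$, where $\kappa'=\kappa^2$ if and only if $n\in\cN$. Writing the group operation multiplicatively, we obtain
\[
\sigma^\kappa a_n\sigma^{-\kappa}=b_n,\qquad a_n^\kappa=a_n',\qquad b_n^\kappa=(\kappa v_n,\ \kappa^2v_n),\qquad b_n'=(\kappa v_n,\ \kappa'v_n).
\]
Since $v_n$ has infinite order, $b_n'=b_n^\kappa$ if and only if $n\in\cN$. Now apply Lemma \ref{lem-test}.
\end{proof}

The degree $\mathbf 0$ is not PA, so Lemma \ref{lem-final} shows that $\cG$ has no overgroup with decidable conjugacy problem. In particular its own conjugacy problem is undecidable, so by \cite{noskov} it is not metabelian. Together with Lemma \ref{lem-properties}, this proves Theorem \ref{thm-main}.

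In Theorem \ref{thm-degrees}, the implication (i)$\Rightarrow$(ii) is Lemma \ref{lem-final}, and (ii)$\Rightarrow$(iii) is Lemma \ref{lem-pa}. The implication (iii)$\Rightarrow$(i) holds because $\cG$ has decidable word problem. Finally, the conjugacy problem of a finitely generated, recursively presented overgroup of $\cG$ is recursively enumerable and has PA degree, so its degree is $\mathbf 0'$. This completes the proof of Theorem \ref{thm-degrees}.

\begin{remark}
One can require in addition that the group be residually a finite $2$-group. Let $\cG_1\leq\cG$ be the subgroup of finite index in which the diagonal entries of all $k+2$ matrices are congruent to $1$ modulo $I_1R$. The ring $R/I_\ell R$ has order a power of $2$, and $I_1R/I_\ell R$ is a nilpotent ideal in it. So the image of $\cG_1$ in $\cG/(D_\ell\rtimes C_\ell)$ is a $2$-group. As $\cG_1$ contains $\sigma$ and $V/W$, both theorems hold for $\cG_1$ as well.
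\end{remark}

\end{document}
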